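\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\OK}{{\mathfrak{O}_K}}
\newcommand{\OL}{{\mathfrak{O}_L}}
\newcommand{\ALK}{{\mathfrak{A}_{L/K}}}
\newcommand{\scrS}{{\mathcal{S}}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\End}{{\rm End}}
\newcommand{\F}{{\mathbb F}}

\begin{document}

\title[Galois Module Structure]{Integral Galois Module Structure for Near
One-Dimensional Extensions via Taylor's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K$ be a local function field with perfect residue field of
characteristic $p$, and let $L/K$ be a near one-dimensional elementary
abelian extension. Byott and Elder determined when the valuation ring
of $L$ is free over its associated order in $K[\Gal(L/K)]$. We give a
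short proof of their theorem directly from the Artin--Schreier
equations. The field $L$ has a generator on which the Galois group
acts by translations, so the group algebra is spanned by the Hasse
derivatives in that generator. The criterion for freeness can then be
read off from Lucas' theorem. Neither a Galois scaffold nor Miyata's
numerical condition is needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix a perfect field $k$ of characteristic $p>0$ and put $K=k((t))$.
Let $L$ be a finite Galois extension of $K$ with group $G$. We denote
the normalized valuations of these fields by $v_K$, $v_L$, and their
valuation rings by $\OK$, $\OL$. The only $\OK$-order in $K[G]$ over
which $\OL$ can be free is its associated order
$$ \ALK=\{\alpha\in K[G] \mid \alpha\OL\subseteq\OL\}, $$
and one would like to know when freeness occurs.

In degree $p$ the answer is due to Aiba \cite{A} and to de Smit and
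Thomas \cite{dST}. Byott and Elder \cite{BE1} extended it to the
following family, which was defined by Elder \cite{E}. Throughout,
$q=p^{n+1}$ with $n\geq 0$.

\begin{defn}
Let $\beta\in K$ have valuation $-b<0$, where $p\nmid b$. Let
$\Omega_0=1,\Omega_1,\ldots,\Omega_n\in K$ satisfy
$v_K(\Omega_0)\geq\cdots\geq v_K(\Omega_n)$, and suppose that any run
$\Omega_i,\ldots,\Omega_j$ of equal valuation has $\F_p$-linearly
independent images in $\Omega_i\OK/t\Omega_i\OK$. An elementary
abelian extension $L=K(x_0,\ldots,x_n)$ of degree $q$ is called
{\em near one-dimensional} if, for such data and for $0\leq i\leq n$,
\begin{equation} \label{AS}
 x_i^p-x_i=\Omega_i^{p^n}\beta+\epsilon_i,
\end{equation}
where $\epsilon_i\in K$ and
\begin{equation} \label{error}
 v_K(\epsilon_i)>v_K(\Omega_i^{p^n}\beta)+\frac{(p^n-1)b}{p^n}
   -(p-1)\sum_{j=1}^{n-1}p^jv_K(\Omega_j).
\end{equation}
\end{defn}

The criterion involves a set of residues introduced by Byott
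\cite{B}. Write $r(a)$ for the residue of an integer $a$ modulo $q$,
taken in $\{0,\ldots,q-1\}$. For $a\geq 0$, write $a_{(s)}$ for the
coefficient of $p^s$ in the base-$p$ expansion of $a$.

\begin{defn}
Let $0<c<q$ with $p\nmid c$, and determine $h$ by $0<h<q$ and
$hc\equiv-1\pmod q$. Then $c\in\scrS(q)$ means that every pair of
integers $u,w\geq1$ with $u+w<c$ satisfies
\begin{equation} \label{digits}
 (hu)_{(s)}+(hw)_{(s)}<p-1 \quad\mbox{for some } s\in\{0,\ldots,n\}.
\end{equation}
\end{defn}

(The bound $c$ on $u+w$ is misprinted as $b$ in the arXiv version of
\cite{BE1}.) Our aim is a short, self-contained proof of the main
theorem of \cite{BE1}.

\begin{theorem}[Byott--Elder] \label{main}
For a near one-dimensional elementary abelian extension $L/K$ of
degree $q$, the $\ALK$-module $\OL$ is free precisely when
$r(b)\in\scrS(q)$.
\end{theorem}

The whole argument depends on a single element $Y\in L$ such that
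\begin{equation} \label{Y}
 v_L(Y)\equiv-b\pmod q, \qquad
 \sigma Y-Y\in K \quad\mbox{for all }\sigma\in G.
\end{equation}
It also gives direct proofs of two consequences recorded in
\cite{BE1}.

\begin{corollary} \label{divides}
In Theorem \ref{main}, freeness holds whenever $r(b)$ divides $p^d-1$
for some $d$ with $1\leq d\leq n+1$.
\end{corollary}

\begin{corollary} \label{ASq}
Suppose that $\F_q\subseteq k$, and let $L=K(y)$ with
$y^q-y=\beta\in K$, where $v_K(\beta)=-b<0$ and $p\nmid b$. Then the
$\ALK$-module $\OL$ is free precisely when $r(b)\in\scrS(q)$.
\end{corollary}

\subsection{Relation to earlier work}
The proof in \cite{BE1} has four stages. A Galois scaffold is taken
from \cite{E}, where it is built by recursions along a tower of
subfields and by truncated exponentiation in $K[G]$. The scaffold is
used to compute $\ALK$ and to obtain a numerical test for freeness.
This test is converted into the condition that Miyata \cite{M} found
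for certain Kummer extensions in characteristic zero. Finally, a
theorem of \cite{B} converts Miyata's condition into
$r(b)\in\scrS(q)$. The first two stages were later generalized in
\cite{BE2} and \cite{BCE} respectively.

The closest work to ours is that of Elder and Keating, who simplified
part of the first stage. The determinant that we use for $Y$, and the
idea of finding its valuation by applying Frobenius, are theirs: see
\cite[\S3.1]{EK1} for extensions with one ramification break, and
\cite{EK2}, \cite[\S5]{EK3} for extensions with distinct breaks. Lemma
\ref{generator} carries out their calculation for an arbitrary pattern
of breaks. They form such a determinant for every field in the tower,
and then apply \cite[Theorem 2.10]{BE2} to obtain a scaffold.

The simplification offered here is that the top determinant alone
suffices. Given (\ref{Y}), Taylor's formula and a dimension count show
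that the Hasse derivatives in $Y$ are a basis of $K[G]$ (Lemma
\ref{taylor}). This replaces the construction of the scaffold. When
the derivatives are indexed by their effect on valuations,
(\ref{digits}) is simply the condition for a derivative to annihilate
a monomial (Lemma \ref{integral}). This removes the computation of
$\ALK$ and both numerical conversions. Beyond basic field and
valuation theory, we use only Moore's determinant formula and Lucas'
theorem, which are stated below.

Three further precedents should be mentioned. Differentiation is the
guiding analogy for scaffolds in \cite{BCE}, and higher derivations
are used in \cite[\S5]{BCE} for purely inseparable extensions.
Condition (\ref{Y}) is in the spirit of Bondarko's description of
abelian semistable extensions by the Kummer theory of formal groups
\cite{Bo}, the group here being the additive group. Lastly, the
comparison of leading coefficients in Theorem \ref{free} is a variant
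of the triangular matrix argument in \cite{BE1}.

\section{Proof of the Theorem and its Corollaries}

\subsection{Translation generator}
We shall need Moore's formula \cite[\S1.3]{G}, valid in any field of
characteristic $p$:
\begin{equation} \label{moore}
 \det\bigl(\omega_i^{p^s}\bigr)_{0\leq i,s\leq m}
 =\prod_{j=0}^m\ \prod_{a_0,\ldots,a_{j-1}\in\F_p}
   (\omega_j+a_{j-1}\omega_{j-1}+\cdots+a_0\omega_0).
\end{equation}

\begin{lemma} \label{generator}
A near one-dimensional extension $L/K$ is totally ramified and
contains an element $Y$ satisfying {\rm(\ref{Y})}.
\end{lemma}

\begin{proof}
Extend $v_K$ to $L$ and put $\nu_j=v_K(\Omega_j)$, so that
$0=\nu_0\geq\cdots\geq\nu_n$. Displaying the $i$th row of a matrix of
size $n+1$, set
$$ Y=\det\bigl(x_i,\ \Omega_i,\ \Omega_i^p,\ \ldots,\
      \Omega_i^{p^{n-1}}\bigr)_{0\leq i\leq n}. $$
(If $n=0$ then $Y=x_0$.) This is a $K$-linear combination of the
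$x_i$. As $\sigma x_i-x_i\in\F_p$, we have $\sigma Y-Y\in K$ for all
$\sigma\in G$.

Adding the $p^s$th powers of (\ref{AS}) for $0\leq s\leq n$ gives
$$ x_i^q=z_i+\sum_{s=0}^n\beta^{p^s}\Omega_i^{p^{n+s}},
 \qquad\mbox{where } z_i=x_i+\sum_{s=0}^n\epsilon_i^{p^s}. $$
Substitute this into
$Y^q=\det(x_i^q,\Omega_i^{p^{n+1}},\ldots,\Omega_i^{p^{2n}})$. Column
operations remove the terms $\beta^{p^s}\Omega_i^{p^{n+s}}$ with
$s\geq1$, leaving
\begin{equation} \label{Yq}
 Y^q=\beta\Delta^{p^n}+\sum_{i=0}^n(-1)^iz_i\Delta_i^q.
\end{equation}
Here $\Delta$ is the Moore determinant of $\Omega_0,\ldots,\Omega_n$,
and $\Delta_i$ is the Moore determinant of the same list with
$\Omega_i$ omitted. We show that the first term of (\ref{Yq})
dominates.

By the independence hypothesis, every sum
$\Omega_j+\sum_{l<j}a_l\Omega_l$ with $a_l\in\F_p$ has valuation
$\nu_j$. So (\ref{moore}) gives
$$ v_K(\Delta)=\sum_jp^j\nu_j, \qquad
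 v_K(\Delta_i)=\sum_{j<i}p^j\nu_j+\sum_{j>i}p^{j-1}\nu_j. $$
It follows that $v_K(\Delta_i^q)=v_K(\beta\Delta^{p^n})+b_i$, where
$$ b_i=b+p^n\sum_{j=1}^ip^j(\nu_{j-1}-\nu_j)\ \geq\ b-p^n\nu_i\ >\ 0. $$
Thus we need $v_K(z_i)>-b_i$. Adding $b_i/p^n$ to both sides of
(\ref{error}) yields
\begin{align*}
 v_K(\epsilon_i)+\frac{b_i}{p^n}
  &>(p^n-p^i)\nu_i-(p-1)\sum_{j=i}^{n-1}p^j\nu_j\\
  &=(p-1)\sum_{j=i}^{n-1}p^j(\nu_i-\nu_j)\ \geq\ 0,
\end{align*}
so $v_K(\epsilon_i^{p^s})>-b_i$ for $0\leq s\leq n$. Also
$v_K(\Omega_i^{p^n}\beta)=p^n\nu_i-b\geq-b_i$, so (\ref{AS}) forces
$v_K(x_i)\geq-b_i/p>-b_i$. Hence $v_K(z_i)>-b_i$.

We conclude from (\ref{Yq}) that $q\,v_K(Y)=-b+p^nv_K(\Delta)$. Since
$\nu_0=0$, we have $p\mid v_K(\Delta)$, and so
$q\,v_K(Y)\equiv-b\pmod q$. In particular, $v_K(Y)$ has denominator
exactly $q$. Therefore $L/K$ is totally ramified, $v_L=q\,v_K$, and
(\ref{Y}) holds.
\end{proof}

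\subsection{Group algebra}
From now on, $L/K$ may be any totally ramified Galois extension of
degree $q$ containing an element $Y$ that satisfies (\ref{Y}) for some
$b$ prime to $p$. The valuations of $1,Y,\ldots,Y^{q-1}$ are distinct
modulo $q$, so each element of $L$ is uniquely a polynomial in $Y$
over $K$ of degree less than $q$. For $0\leq j<q$, define the Hasse
derivative $D_j\in\End_K(L)$ by
$$ D_jY^a=\binom{a}{j}Y^{a-j} \qquad (0\leq a<q). $$
By the linear independence of automorphisms, we may regard $K[G]$ as a
subalgebra of $\End_K(L)$.

\begin{lemma} \label{taylor}
The operators $D_0,\ldots,D_{q-1}$ lie in $K[G]$ and form a $K$-basis
of it.
\end{lemma}

\begin{proof}
Let $\sigma\in G$, and write $\sigma Y=Y+\mu$ with $\mu\in K$. Then
$\sigma Y^a=(Y+\mu)^a=\sum_j\mu^jD_jY^a$ for $0\leq a<q$, which is
Taylor's formula $\sigma=\sum_j\mu^jD_j$. Thus the span of the $q$
operators $D_j$ contains the $q$-dimensional space $K[G]$, and so
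equals it.
\end{proof}

\subsection{Freeness}
Let $c=r(b)$, and let $h$ be as in the definition of $\scrS(q)$. For
$0\leq u<q$ we have $v_L(Y^{r(hu)})\equiv-chu\equiv u\pmod q$, so we
may choose
$$ \lambda_u\in K\,Y^{r(hu)} \quad\mbox{with}\quad v_L(\lambda_u)=u. $$
These monomials form an $\OK$-basis of $\OL$, and $\lambda_c$ is the
one of degree $q-1$.

Lucas' theorem states that $p$ divides $\binom{a}{j}$ if and only if
$a_{(s)}<j_{(s)}$ for some $s$. In particular, no $D_j$ annihilates
$Y^{q-1}$. For $0\leq u<q$ we can therefore define
$$ \Phi_u\in K\,D_{q-1-r(hu)} \quad\mbox{by}\quad
   \Phi_u\lambda_c=\lambda_u. $$
By Lemma \ref{taylor}, the $\Phi_u$ form a $K$-basis of $K[G]$.

\begin{lemma} \label{integral}
All the $\Phi_u$ belong to $\ALK$ if and only if $c\in\scrS(q)$.
\end{lemma}

\begin{proof}
Let $0\leq u,w<q$. The digits of $q-1-r(hu)$ are $p-1-(hu)_{(s)}$ for
$0\leq s\leq n$. By Lucas' theorem, then, $\Phi_u\lambda_w=0$ if and
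only if (\ref{digits}) holds.

Nonzero binomial coefficients lie in $\F_p^\times$, so $D_j$ adds the
same amount $-jv_L(Y)$ to the valuation of every monomial that it does
not annihilate. Hence $\Phi_u$ also adds a fixed amount, and
evaluation at $\lambda_c$ shows that this amount is $u-c$. Thus
$$ v_L(\Phi_u\lambda_w)=\begin{cases}
   \infty & \mbox{if (\ref{digits}) holds},\\
   u+w-c & \mbox{otherwise}.\end{cases} $$
So all the $\Phi_u$ preserve $\OL$ if and only if (\ref{digits}) holds
for all $u,w\geq0$ with $u+w<c$. This differs from the definition of
$\scrS(q)$ only in allowing $u=0$ or $w=0$, and in those cases
(\ref{digits}) is automatic. Indeed, if $u=0$ and $w<c$ then
$r(hw)\neq q-1$, so $(hw)_{(s)}<p-1$ for some $s\leq n$. The case
$w=0$ is symmetric.
\end{proof}

\begin{theorem} \label{free}
Let $L/K$ be a totally ramified Galois extension of degree $q$, and
suppose that some $Y\in L$ satisfies {\rm(\ref{Y})} with $p\nmid b$.
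Then the $\ALK$-module $\OL$ is free precisely when
$r(b)\in\scrS(q)$.
\end{theorem}

\begin{proof}
The map $K[G]\to L$, $\alpha\mapsto\alpha\lambda_c$, sends the basis
$\{\Phi_u\}$ to the basis $\{\lambda_u\}$, so it is bijective.
Consequently $\ALK\lambda_c=\OL$ if and only if all the $\Phi_u$ lie
in $\ALK$, and in that case $\lambda_c$ is a free generator. By Lemma
\ref{integral}, it remains only to show that if $\OL$ is free then
$\lambda_c$ generates it.

Suppose that $\OL$ is free. Its rank must be one, so $\OL=\ALK\eta$
for some $\eta\in\OL$, and $\lambda_c=\alpha\eta$ for some
$\alpha\in\ALK$. By Lemma \ref{taylor} we can write $\alpha=a+N$,
where $a\in K$ and $N$ is a combination of the $D_j$ with $j\geq1$.
Then $a=\alpha(1)\in\OK$, and hence $N\in\ALK$. The operator $N$
lowers degrees in $Y$, so it is nilpotent, and $\lambda_c$ does not
occur in $N\eta$. Comparing coefficients of $\lambda_c$ in
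$\lambda_c=a\eta+N\eta$ gives $1\in a\OK$. Thus $\alpha$ is the sum of
a unit of $\OK$ and a nilpotent element of $\ALK$. It is therefore a
unit of $\ALK$, and $\ALK\lambda_c=\ALK\eta=\OL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{generator} supplies the hypotheses of Theorem \ref{free}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{divides}]
With $c=r(b)$, write $p^d-1=gc$, so that $h\equiv g\pmod{p^d}$. If
$u,w\geq1$ and $u+w<c$, then $gu$ and $gw$ are the least residues of
$hu$ and $hw$ modulo $p^d$. Hence
$$ \sum_{s=0}^{d-1}\bigl((hu)_{(s)}+(hw)_{(s)}\bigr)p^s=g(u+w)
   <p^d-1=\sum_{s=0}^{d-1}(p-1)p^s, $$
which implies (\ref{digits}). Thus $c\in\scrS(q)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ASq}]
Since $v_K(y)=-b/q$, the extension is totally ramified of degree $q$,
and $v_L(y)=-b$. The conjugates of $y$ are the elements $y+\mu$ with
$\mu\in\F_q\subseteq K$. So $L/K$ is Galois, and Theorem \ref{free}
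applies with $Y=y$.
\end{proof}

\end{document}
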